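\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\PP{{\mathbf P}}
\def\CC{{\mathbb C}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\U{\mathcal{U}}
\def\HH{\mathcal{H}}
\def\TT{\mathcal{T}}
\newcommand{\bw}{\bigwedge}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\git}{/\!\!/}

\begin{document}
\title{Stability of the syzygies of $K3$ surfaces}
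\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the GIT stability of all syzygy points of a general polarized $K3$ surface. In every genus $g\geq 4$ they are semistable, and they are stable with exactly two exceptions, in genus $4$ and $6$. This settles the problem of generic stability for $K3$ surfaces in Fedorchuk's program on the invariant theory of syzygies. Outside the two exceptions, each syzygy point determines the surface. We obtain a sequence of projective birational models of the moduli space of polarized $K3$ surfaces and compute their polarizations.
\end{abstract}

\maketitle

\section{Introduction}

Geometric Invariant Theory constructs moduli spaces of projective varieties out of their Hilbert points, that is, out of the equations of a fixed degree. Lowering the degree changes the quotient, but the process stops at quadrics. Following an idea of Farkas and Keel, one can continue by replacing the quadrics with their linear syzygies. This was taken up for canonical curves by Deopurkar, Fedorchuk and Swinarski \cite{DFS}, and Fedorchuk \cite{Fe} turned it into a general program, with $K3$ surfaces as a main test case. The first problem is to decide whether the syzygy points of a general member of the moduli space are semistable, so that the quotient is non-empty, and whether they are stable, so that the quotient separates them. In this paper we solve this problem for $K3$ surfaces.

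\vskip 4pt

We work over $\CC$. Let $\F_g$ be the moduli space of pairs $(X,L)$, where $X$ is a $K3$ surface and $L$ is a primitive nef line bundle with $L^2=2g-2$. For $g\geq 4$ a general pair is embedded in $\PP^g=\PP(V^\vee)$, where $V=H^0(X,L)$. We write $I_m(X)\subseteq \Sym^m V$ for its equations of degree $m$ and introduce the Schur module
$$\Gamma_p(V):=\Ker\Bigl\{\bw^p V\oo \Sym^2 V\lra \bw^{p-1}V\oo \Sym^3 V\Bigr\},$$
the map being the Koszul differential. The \emph{$p$-th syzygy point} of $X$ is the subspace
\begin{equation}\label{eq:syz}
\Syz_p(X):=\Gamma_p(V)\cap\Bigl(\bw^pV\oo I_2(X)\Bigr)\cong K_{p+1,1}(X,L),
\end{equation}
regarded as a point in the Grassmannian of subspaces of $\Gamma_p(V)$ of that dimension. Stability always refers to the action of $\SL(V)$ and to the Pl\"ucker embedding. Thus $\Syz_0(X)$ is the second Hilbert point. By Voisin's theorem \cite{V02}, \cite{V05}, for general $X$ the space (\ref{eq:syz}) is non-zero precisely when $0\leq p\leq \lfloor g/2\rfloor-2$. We denote the corresponding Grassmannian by $\mathbf G_{g,p}$.

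\begin{thm}\label{thm:main}
Let $(X,L)$ be a general polarized $K3$ surface of genus $g\geq 4$ and assume $0\leq p\leq \lfloor g/2\rfloor-2$. Then $\Syz_p(X)$ is stable, unless $(g,p)=(4,0)$ or $(6,1)$. In these two cases it is semistable but not stable.
\end{thm}

Earlier results on syzygy points concern semistability. Farkas and Rim\'anyi \cite{FR} proved it for $p=0$, using that a general $K3$ surface lies on no quadric of rank $4$. Fedorchuk \cite{Fe} proved it for $p=1$ and odd $g\geq 7$, by applying Kempf's criterion \cite{K} to a balanced $K3$ carpet. The Betti tables of carpets have since been determined by Raicu and Sam \cite{RS}, so his argument extends to every $p$, and we claim no novelty for semistability in odd genus. This approach does not reach even genus, where the automorphisms of a carpet act reducibly on $V$. Nor does Kempf's criterion produce stable points, for the surfaces to which it is applied have infinite stabilizer.

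Our proof also shows that for $g\geq 5$ and each $m\geq 2$ the $m$-th Hilbert point of a general $K3$ surface is stable, see Remark \ref{rmk:hilb}. For $m\gg 0$ this is due to Morrison \cite{Mo}. All our statements concern general surfaces, and we do not describe the unstable loci.

\vskip 4pt

\noindent{\bf Syzygy models of the moduli space of $K3$ surfaces.}

Let $\overline{\F}_g^{\,p}\subseteq \mathbf G_{g,p}\git \SL(V)$ be the closure of the set of syzygy points of general $K3$ surfaces. It is not clear a priori that the syzygies near the end of the linear strand remember the surface, and for $(g,p)=(6,1)$ they do not. We show that this failure is confined to the exceptions above.

\begin{thm}\label{thm:birational}
For $g\geq 5$ and $0\leq p\leq \lfloor g/2\rfloor-2$ with $(g,p)\neq (6,1)$, the map
$$\F_g\dashrightarrow \overline{\F}_g^{\,p},\qquad [X,L]\mapsto [\Syz_p(X)]$$
is birational.
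\end{thm}

The polarizations of these models are combinations of two tautological classes. For a family $\pi\colon \mathcal X\to B$ of $K3$ surfaces with quasi-polarization $\mathcal L$, let $\lambda:=c_1(\pi_*\omega_\pi)$ and set, as in \cite{FR},
$$\kappa_{3,0}:=\pi_*\bigl(c_1(\mathcal L)^3\bigr),\qquad \kappa_{1,1}:=\pi_*\bigl(c_1(\mathcal L)\cdot c_2(T_\pi)\bigr),\qquad \gamma:=\kappa_{3,0}-\frac{g-1}{4}\kappa_{1,1}.$$
The class $\gamma$ is unchanged when $\mathcal L$ is twisted by a line bundle from $B$. We denote by $\F_g^\circ\subseteq \F_g$ the locus where $L$ is globally generated, that is, the complement of the unigonal divisor.

\begin{thm}\label{thm:classes}
For $(g,p)$ as in Theorem \ref{thm:birational}, a multiple of the class
$$\gamma+\frac{(g^2-1)(2g-1-3p)}{2(g-1-p)}\,\lambda\in CH^1(\F_g^\circ)_{\mathbb Q}$$
has sections defining the birational map to $\overline{\F}_g^{\,p}$. In particular, this class is big.
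\end{thm}

For $p=0$ this is proportional to the class of the divisor of rank $4$ quadrics from \cite{FR}. When $g$ is odd, substituting $p=(g-3)/2$ in the formula gives the class of the Koszul divisor, again up to a factor. When $g\geq 8$ is even, the last syzygy point shows that
$$\gamma+\frac{(g^2-1)(g+10)}{2(g+2)}\,\lambda$$
is big. For large $g$, this coefficient of $\lambda$ is about half of the one given by quadrics.

\vskip 4pt

\noindent{\bf The tangent developable.}

The proofs take place near the tangent developable $T\subseteq \PP^g$ of a rational normal curve. Using the vanishing theorem for Koszul modules with trivial resonance, Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW} showed that $T$ has the Betti table of a general $K3$ surface. Its syzygy points have closed orbits by Kempf's criterion. We prove that $T$ is a smooth point of the Hilbert scheme of $K3$ surfaces, and that the normal space to its orbit is the space of pairs of binary forms of degrees $8$ and $12$. An explicit syzygy then shows that the syzygy maps are unramified at $T$. Via Luna's Slice Theorem, the stability of a general $K3$ surface is reduced to that of a general binary form of degree $12$.

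For $g=3$, the role of the tangent developable in the GIT of quartic surfaces goes back to Shah \cite{Sh}, see also \cite{LO} and \cite{ADL}. Theorem \ref{thm:hilb} extends that local picture to every genus.

\section{Basics on the tangent developable}

Fix $g\geq 4$ and a vector space $U$ with basis $u_0,u_1$. We set $V^\vee:=\Sym^gU$ and let
$$C:=\bigl\{[a^g]\bigr\}\subseteq T:=\bigl\{[a^{g-1}b]\bigr\}\subseteq \PP(V^\vee),\qquad a,b\in U\setminus\{0\},$$
be the rational normal curve and its tangent developable. The group $\SL(U)$ has two orbits on $T$, namely $C$ and $T\setminus C$. We identify $V$ with the space of polynomials of degree at most $g$ in one variable, so that $(u_0+tu_1)^g\in V^\vee$ is evaluation at $t$. The tangent line to $C$ at this point is spanned by the functionals $h\mapsto h(t)$ and $h\mapsto h'(t)$.

For a subscheme $X\subseteq \PP^g$ with homogeneous coordinate ring $R_X$, we write $K_{i,q}(X):=\mathrm{Tor}_i^{\Sym V}(R_X,\CC)_{i+q}$. We use the following result from \cite{AFPRW}, see also the exposition in \cite{EL}.

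\begin{thm}\label{thm:afprw}
The ring $R_T$ is Gorenstein, $\omega_T\cong \OO_T$, and $\dim (R_T)_q=(g-1)q^2+2$ for $q\geq 1$. Moreover, $K_{i,1}(T)=0$ for $i\geq \lfloor g/2\rfloor$.
\end{thm}

In particular, $H^i(T,\OO_T(q))=0$ for $i,q>0$. By Gorenstein duality, apart from $K_{0,0}$ and $K_{g-2,3}$, the only groups that can be non-zero are
\begin{equation}\label{eq:table}
K_{i,1}(T)\ \mbox{ for } 1\leq i\leq \lfloor g/2\rfloor-1,\qquad K_{i,2}(T)\ \mbox{ for } \lceil g/2\rceil-1\leq i\leq g-3.
\end{equation}
No two of them have the same total degree $i+q$.

\subsection{The singularities of $T$}
Let $N_T$ be the normal sheaf of $T$ and let
$$\TT^1:=\mathrm{Coker}\bigl\{T_{\PP^g}|_T\lra N_T\bigr\}$$
be the sheaf of its local first order deformations.

\begin{lem}\label{lem:T1}
The surface $T$ is a local complete intersection with singular locus $C$. There is an $\SL(U)$-equivariant exact sequence
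$$0\lra \OO_{\PP^1}(8)\lra \TT^1\lra \OO_{\PP^1}(12)\lra 0,$$
where the outer terms are line bundles on $C\cong \PP^1$.
\end{lem}

\proof
In the affine chart $x_0=1$, the surface is parametrized by $x_i=t^i+ist^{i-1}$ for $1\leq i\leq g$. Setting $w:=t+s$, we have
$$x_i=(w-s)^{i-1}\bigl(w+(i-1)s\bigr).$$
This polynomial has no term linear in $s$. Since $x_1=w$, $x_2=w^2-s^2$ and $x_3=w^3-3ws^2+2s^3$, the coordinate ring of the chart is
$$\CC[w,s^2,s^3]=\CC[w,\xi,\eta]/(F),\qquad F:=\eta^2-\xi^3.$$
The translates of this chart cover $T$, which proves the first statement.

On the chart, $\TT^1$ is a free module of rank one over $\CC[w,\xi]/(\xi^2)$, generated by the functional $F^\vee$ sending $F$ to $1$. Hence $\TT^1/\I_C\TT^1$ and $\I_C\TT^1$ are equivariant line bundles on $C$, with local generators $F^\vee$ and $\xi F^\vee$. The diagonal torus of $\PGL(U)$ gives weight $1$ to both $w$ and $s$, so these generators have weights $-6$ and $-4$. The tangent bundle of $C$ has degree $2$ and its generator $\partial_w$ has weight $-1$. The degree of an equivariant line bundle on $\PP^1$ is proportional to its weight at a fixed point, so the two degrees are $12$ and $8$.
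\endproof

\subsection{Two results from invariant theory}
We set $G:=\PGL(V)$, with Lie algebra $\mathfrak g$, and $H:=\PGL(U)\subseteq G$. A projective automorphism of $T$ preserves its singular locus $C$, therefore $H$ is the stabilizer of $T$.

Let $W$ be a representation of $\SL(V)$ on which the center acts by scalars. Kempf \cite[Corollary 5.1]{K} proved that a vector of $W$ whose stabilizer lies in no proper parabolic subgroup has a closed orbit. The group $\SL(U)$ acts irreducibly on $V$ and has no non-trivial characters. Consequently:
\begin{equation}\label{eq:kempf}
\mbox{every $H$-fixed point of $\PP(W)$ is semistable and has closed orbit in $\PP(W)^{ss}$.}
\end{equation}

We also need Luna's Slice Theorem \cite{Lu}, in the following form. Assume $y\in \PP(W)^{ss}$ has closed orbit and let $G_y$ be its stabilizer. Then there is a smooth, affine, locally closed and $G_y$-invariant subvariety $S\subseteq \PP(W)^{ss}$ through $y$, such that:
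\begin{itemize}
\item[(a)] $T_y\PP(W)=\mathfrak g\cdot y\oplus T_yS$.
\item[(b)] There is a $G_y$-equivariant morphism $S\to T_yS$ sending $y$ to $0$, whose differential at $y$ is the identity.
\item[(c)] The map $G\times_{G_y}S\to \PP(W)^{ss}$ is strongly \'etale. In particular, a point of $S$ having a closed $G_y$-orbit and a finite stabilizer in $G_y$ is a stable point of $\PP(W)$.
\end{itemize}

\section{Deformations of the tangent developable}

In this section we describe the Hilbert scheme near $[T]$. Everything follows from one vanishing statement.

\begin{prop}\label{prop:H1}
One has $H^1(T,N_T)=0$, and the map $H^0(T,N_T)\to H^0(T,\TT^1)$ is surjective.
\end{prop}

\proof
Using the Euler sequence, we define sheaves $\E$ and $N'$ by the exact sequences
$$0\lra \E\lra V^\vee\oo \OO_T(1)\lra N'\lra 0,\qquad 0\lra N'\lra N_T\lra \TT^1\lra 0.$$
By Lemma \ref{lem:T1} we have $H^1(\TT^1)=0$, so both assertions follow once $H^1(N')=0$. Since $\OO_T(1)$ has no higher cohomology and $\omega_T\cong\OO_T$, Serre duality gives
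$$H^1(T,N')\cong H^2(T,\E)\cong \mathrm{Hom}(\E,\OO_T)^\vee.$$

The group $\mathrm{GL}(U)$ preserves the affine cone over $T$. Therefore the image of $\mathfrak{gl}(U)$ in $\mathrm{End}(V^\vee)=H^0\bigl(V^\vee\oo\OO_T(1)\bigr)$ lies in $H^0(\E)$. Take $e=a^{g-1}b$ with $a,b$ linearly independent. The fibre of $\E$ at $[e]$ is identified with the tangent space $\langle a^g,a^{g-1}b,a^{g-2}b^2\rangle$ to the cone, and a section $A\in \mathfrak{gl}(U)$ has value $A\cdot e$. This evaluation map is surjective. Its kernel is spanned by the endomorphism
$$A_{a,b}\colon\quad a\mapsto a,\quad b\mapsto (1-g)b.$$

Now let $\theta\colon \E\to \OO_T$ be a morphism. On global sections it induces a linear form $\mathfrak{gl}(U)\to H^0(\OO_T)=\CC$. Evaluating at $[e]$, we see that this form vanishes on $A_{a,b}$. As $a$ and $b$ vary, the $A_{a,b}$ run through a conjugacy class of non-scalar endomorphisms of trace $2-g\neq 0$, hence they span $\mathfrak{gl}(U)$. Thus $\theta$ kills sections which generate $\E$ on $T\setminus C$. Since $T$ is integral, $\theta=0$.
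\endproof

\begin{thm}\label{thm:hilb}
The point $[T]$ has a smooth, irreducible, $G$-invariant open neighborhood $\HH$ in the Hilbert scheme of $\PP^g$ with the following properties.
\begin{itemize}
\item[(i)] Every member of $\HH$ has the same Betti table as $T$.
\item[(ii)] A general member of $\HH$ is a smooth $K3$ surface embedded by a complete primitive linear system, and the induced rational map $\HH\dashrightarrow \F_g$ is dominant.
\item[(iii)] As representations of $H$, one has
$T_{[T]}\HH/\mathfrak g\cdot[T]\cong \Sym^8U\oplus \Sym^{12}U$.
\end{itemize}
\end{thm}

\proof
Since $T$ is a local complete intersection with $H^1(N_T)=0$, the Hilbert scheme is smooth at $[T]$.

\vskip 3pt

(i) The surface $T$ is arithmetically Cohen--Macaulay, so the Hilbert function is constant near $[T]$ and the graded Betti numbers are upper semicontinuous there. Their alternating sum in each total degree is determined by the Hilbert function. By (\ref{eq:table}) each such sum has at most one non-zero term, so the Betti numbers are constant near $[T]$. We let $\HH$ be the union of the $G$-translates of a small smooth irreducible neighborhood of $[T]$.

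\vskip 3pt

(ii) Let $\mathcal X\subseteq \PP^g\times \HH$ be the universal family. Near a point $(z,[T])$ it is defined by $g-2$ equations, and it is smooth at this point if the map
$$T_z\PP^g\oplus H^0(N_T)\lra N_T\oo \CC(z)$$
is surjective. The cokernel of the first summand is $\TT^1\oo \CC(z)$. By Lemma \ref{lem:T1} the sheaf $\TT^1$ is globally generated, so surjectivity follows from Proposition \ref{prop:H1}. Hence $\mathcal X$ is smooth along $T$ and, by properness, over a neighborhood of $[T]$. By generic smoothness a general fibre $X$ is smooth. It follows from (i) that $X$ is projectively normal, with $\omega_X\cong \OO_X$ and $H^1(\OO_X)=0$. Thus $X$ is a $K3$ surface of degree $2g-2$.

Suppose $\OO_X(1)=A^{\oo m}$ with $m\geq 2$. Write $A^2=2a$, so that $g=m^2a+1$. The Green--Lazarsfeld Non-vanishing Theorem \cite[Appendix]{G84} states that $K_{i,1}(X,L_1\oo L_2)\neq 0$ for $i=h^0(L_1)+h^0(L_2)-3$, whenever $h^0(L_1),h^0(L_2)\geq 2$. Taking $L_1=A$ and $L_2=A^{\oo (m-1)}$, we obtain $K_{i,1}(X)\neq 0$ for
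$$i=a\bigl(1+(m-1)^2\bigr)+1\geq \frac{m^2a}{2}+1>\frac g2,$$
which contradicts (i). Therefore $\OO_X(1)$ is primitive. Every small deformation of $(X,\OO_X(1))$ is again embedded in $\PP^g$, and $\HH$ is open in the Hilbert scheme. As $\F_g$ is irreducible, $\HH$ dominates it.

\vskip 3pt

(iii) The subspace $\mathfrak g\cdot[T]\subseteq H^0(N_T)$ maps to zero in $H^0(\TT^1)$. By Proposition \ref{prop:H1} and Lemma \ref{lem:T1}, we get an equivariant surjection
$$T_{[T]}\HH/\mathfrak g\cdot [T]\twoheadrightarrow H^0(\TT^1)\cong \Sym^8U\oplus\Sym^{12}U.$$
By (ii) we have $\dim \HH=19+\dim G$, whereas the orbit of $[T]$ has dimension $\dim G-3$. Hence both sides have dimension $22$.
\endproof

By Theorem \ref{thm:hilb}(i), the spaces $I_2(X)$ form a vector bundle $\I_2$ on $\HH$, and the spaces $\Syz_p(X)$ form a subbundle $\mathcal S_p\subseteq \bw^pV\oo \I_2$. We obtain $G$-equivariant morphisms
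$$\varphi_p\colon \HH\lra \mathbf G_{g,p},\qquad [X]\mapsto \Syz_p(X).$$

\section{The quadrics occurring in the syzygies of the tangent developable}

We now show that $\Syz_p(T)$ determines $T$, also to first order. Throughout this section we assume
\begin{equation}\label{eq:range}
g\geq 5,\qquad 0\leq p\leq \lfloor g/2\rfloor-2,\qquad (g,p)\neq (6,1).
\end{equation}

\begin{defn}
For $[X]\in \HH$, we denote by $J_p(X)\subseteq I_2(X)$ the image of the contraction map $\bw^pV^\vee\oo \Syz_p(X)\to I_2(X)$. Let $Z_p(X)\supseteq X$ be the subscheme of $\PP^g$ defined by these quadrics.
\end{defn}

We identify $\Sym^2V$ with the space of symmetric polynomials $Q(x,y)$ of degree at most $g$ in each variable. The value of the quadric $Q$ at $e\in V^\vee$ is $(e\oo e)(Q)$, and its differential at $e$ is $2(e\oo \mathrm{id})(Q)\in V$. The description of the tangent lines of $C$ shows that every $Q$ divisible by $(x-y)^4$ belongs to $I_2(T)$.

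Similarly, $\bw^pV\oo \Sym^2V$ consists of the polynomials $\sigma(t_1,\ldots,t_p;x,y)$ of degree at most $g$ in each variable, which are alternating in the $t_i$ and symmetric in $x,y$. Up to a non-zero scalar, the Koszul differential is the sum over the three cyclic permutations of $(t_p,x,y)$.

\begin{lem}\label{lem:explicit}
For every polynomial $R$ of degree at most $p$, the space $J_p(T)$ contains
$$Q_R(x,y):=(x-y)R(x)R(y)\int_x^y(t-x)(t-y)R(t)\,dt.$$
In particular, it contains $(x-y)^4$ and, if $p\geq 1$, also $(x-y)^4xy(x+y)$.
\end{lem}

\proof
Let $\Delta$ be the Vandermonde determinant in the $p+2$ variables $t_1,\ldots,t_p,x,y$ and put $P(t):=(t-x)(t-y)\prod_{i=1}^p(t-t_i)$. We consider
$$\sigma:=\Delta\cdot \int_x^yP(t)\,dt.$$
This polynomial is alternating in the $t_i$ and symmetric in $x,y$. Its degree in each variable is at most $(p+1)+(p+3)\leq g$. The integral is divisible by $(x-y)^3$, hence $\sigma$ is divisible by $(x-y)^4$ and lies in $\bw^pV\oo I_2(T)$. If $p\geq 1$, both $\Delta$ and $P$ are invariant under cyclic permutations of $(t_p,x,y)$, while
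$$\int_x^yP(t)\,dt+\int_y^{t_p}P(t)\,dt+\int_{t_p}^xP(t)\,dt=0.$$
Thus $\sigma$ is a Koszul cycle, that is, $\sigma\in \Syz_p(T)$.

Specializing $t_1,\ldots,t_p$ to distinct numbers, we find that $Q_R\in J_p(T)$ whenever $R$ is monic of degree $p$ with distinct roots. The map $R\mapsto Q_R$ is homogeneous and polynomial, so the same holds for all $R$ of degree at most $p$. Finally, we compute $Q_1=\frac16(x-y)^4$ and $Q_t=\frac1{12}(x-y)^4xy(x+y)$.
\endproof

\begin{rmk}
The integrals $\int_x^yP(t)\,dt$ appear in the theory of quasi-invariants of the symmetric group, see \cite{BM}.
\end{rmk}

\begin{prop}\label{prop:base}
The scheme $Z_p(T)$ is supported on $T$, and it coincides with $T$ away from $C$.
\end{prop}

\proof
Note that $J_p(T)$ is $\SL(U)$-invariant. We first work at the point $z_0=[u_0^{g-1}u_1]$, which corresponds to the functional $h\mapsto h'(0)$. The conormal space of $T$ at $z_0$ is $\langle y^3,\ldots,y^g\rangle\subseteq V$, and the differential of a quadric $Q$ is proportional to $\partial_xQ(0,y)$.

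The unipotent transformations $h(x)\mapsto (1+cx)^gh\bigl(x/(1+cx)\bigr)$ take $(x-y)^4$ to
$$(x-y)^4(1+cx)^{g-4}(1+cy)^{g-4}\in J_p(T).$$
The differential of this quadric is
$$\bigl(-4y^3+(g-4)cy^4\bigr)(1+cy)^{g-4}=\sum_{i=0}^{g-3}{g-3\choose i}\frac{gi-4g+12}{g-3}\,c^i\,y^{i+3}.$$
Letting $c$ vary, we obtain every monomial $y^{i+3}$ with $i\neq 4-\frac{12}{g}$. As $g\geq 5$, the only missing ones are $y^5$ for $g=6$ and $y^6$ for $g=12$.

If $g=6$, then $p=0$, and $y^5$ is the differential of $(x-y)^4xy\in I_2(T)=J_0(T)$. If $g=12$, then $y^6$ is the differential of $(x-y)^4xy(x+y)$. This quadric lies in $I_2(T)=J_0(T)$, and it lies in $J_p(T)$ for $p\geq 1$ by Lemma \ref{lem:explicit}. In all cases $J_p(T)$ spans the conormal space. By Nakayama's Lemma $Z_p(T)=T$ near $z_0$, and by homogeneity the same holds near every point of $T\setminus C$.

\vskip 3pt

It remains to determine the support. The quadric $(x-y)^4$ is an extremal weight vector generating the unique copy of $\Sym^{2g-8}U$ in $\Sym^2V$. Hence each $[f]\in Z_p(T)$ has vanishing fourth transvectant
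$$\tau(f):=f_{0000}f_{1111}-4f_{0001}f_{0111}+3f_{0011}^2,$$
where subscripts denote derivatives with respect to $u_0,u_1$. For $a+b=g$ one has
\begin{equation}\label{eq:transv}
\tau(u_0^au_1^b)=6(g-2)(g-3)\,a(a-1)\,b(b-1)\,u_0^{2a-4}u_1^{2b-4}.
\end{equation}
Choose a root of $f$, of multiplicity $b\geq 1$. After acting by $\SL(U)$ and rescaling, we may write $f=u_0^{g-b}u_1^b+(\mbox{terms divisible by }u_1^{b+1})$. The closure of the torus orbit of $[f]$ contains $[u_0^{g-b}u_1^b]$, which therefore belongs to $Z_p(T)$. By (\ref{eq:transv}), either $b\geq g-1$ or $b=1$. In the first case $[f]\in T$. In the second case the torus orbit of $[f]$ meets every neighborhood of $z_0$. Since $Z_p(T)=T$ near $z_0$ and $T$ is invariant, again $[f]\in T$.
\endproof

\begin{rmk}
The binary forms with $\tau(f)=0$ were determined in classical invariant theory. The special values $g=6$ and $g=12$ in the proof come from the octahedral and icosahedral forms, whose orbit closures are the Fano threefolds studied by Mukai and Umemura \cite{MU}.
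\end{rmk}

\begin{cor}\label{cor:unramified}
The differential of $\varphi_p$ at $[T]$ is injective.
\end{cor}

\proof
Let $\nu\in H^0(N_T)$ be in the kernel and let $T_\epsilon$ be the corresponding deformation over $\CC[\epsilon]/(\epsilon^2)$. The pull-back of $\mathcal S_p$ is then the constant family $\Syz_p(T)\oo \CC[\epsilon]/(\epsilon^2)$. It is contained in $\bw^pV\oo I_2(T_\epsilon)$, so by contraction every $Q\in J_p(T)$ lies in $I_2(T_\epsilon)$. This means that $\nu(Q)=0$. By Proposition \ref{prop:base} these quadrics generate the conormal bundle on $T\setminus C$, hence $\nu$ vanishes there. Since $N_T$ is locally free and $T$ is integral, $\nu=0$.
\endproof

\section{Stability of syzygy points and birational models of $\F_g$}

The following criterion allows us to pass from $T$, which is never stable, to a general $K3$ surface.

\begin{prop}\label{prop:criterion}
Let $W$ be a representation of $\SL(V)$ on which the center acts by scalars, and let $\varphi\colon \HH\to \PP(W)$ be a $G$-equivariant morphism. Then the image of a general point of $\HH$ is semistable. If $d\varphi$ is injective at $[T]$, then this image is stable.
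\end{prop}

\proof
Both conditions are open and $\HH$ is irreducible, so in each case it suffices to find one such point. By (\ref{eq:kempf}), the point $y:=\varphi([T])$ is semistable with closed orbit, which proves the first statement.

Assume that $d\varphi$ is injective at $[T]$. Then the stabilizers of $y$ and $[T]$ have the same Lie algebra, so $H$ has finite index in $G_y$. Let $S$ be a Luna slice at $y$ and set $S':=\varphi^{-1}(S)$. The image of $d\varphi$ contains $\mathfrak g\cdot y$. By property (a), $\varphi$ is transverse to $S$ at $[T]$, hence $S'$ is smooth at $[T]$. Using the injectivity of $d\varphi$, we also get a decomposition
$$T_{[T]}\HH=\mathfrak g\cdot[T]\oplus T_{[T]}S'.$$
By Theorem \ref{thm:hilb}(iii), it follows that $d\varphi$ identifies $T_{[T]}S'$ with a copy of $\Sym^8U\oplus\Sym^{12}U$ inside $T_yS$.

Choose an $H$-equivariant projection $T_yS\to \Sym^{12}U$ which is surjective on this copy. Composing it with the morphism in (b), we obtain an $H$-equivariant morphism
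$$\psi\colon S\lra \Sym^{12}U,$$
such that $\psi\circ\varphi\colon S'\to \Sym^{12}U$ is smooth at $[T]$. Its image contains a non-empty open set. Therefore there is a point $[X]\in S'$ such that, setting $s:=\varphi([X])$, the binary form $\psi(s)$ has twelve distinct roots.

Such a form has finite stabilizer and closed orbit, that is, the map $H\to \Sym^{12}U$ given by $h\mapsto h\cdot \psi(s)$ is proper. It factors through the orbit map $H\to S$ of $s$, which is then proper as well. Since $H$ has finite index in $G_y$, the point $s$ has a closed $G_y$-orbit in $S$ and a finite stabilizer. By (c), it is stable.
\endproof

\vskip 3pt

\noindent\emph{Proof of Theorem \ref{thm:main}.}
We apply Proposition \ref{prop:criterion} to $\varphi_p$ followed by the Pl\"ucker embedding. In view of Theorem \ref{thm:hilb}(ii), the point $\Syz_p(X)$ is semistable for a general $[X,L]\in \F_g$. By Corollary \ref{cor:unramified} it is stable in the range (\ref{eq:range}).

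For $(g,p)=(4,0)$ the syzygy point is a single quadric in $\PP^4$, which has infinite stabilizer. A general $K3$ surface of genus $6$ is a quadric section of the quintic del Pezzo threefold $Y\subseteq \PP^6$, see \cite{Mu}. One has $\Syz_1(Y)\subseteq \Syz_1(X)$ and both spaces are $5$-dimensional. Hence $\Syz_1(X)$ is fixed by $\mathrm{Aut}(Y)\cong \PGL_2$ and cannot be stable.
\hfill $\Box$

\begin{rmk}\label{rmk:hilb}
Let $g\geq 5$ and $m\geq 2$. The equations $I_m(T)$ generate the conormal bundle on $T\setminus C$, because $I_2(T)$ does. As in Corollary \ref{cor:unramified}, the map $[X]\mapsto I_m(X)$ has injective differential at $[T]$. By Proposition \ref{prop:criterion}, the $m$-th Hilbert point of a general $K3$ surface of genus $g$ is stable.
\end{rmk}

\noindent\emph{Proof of Theorem \ref{thm:birational}.}
The spaces $J_p(X)$ are the images of the fibres of a bundle map $\bw^pV^\vee\oo \mathcal S_p\to \Sym^2V\oo \OO_\HH$. Hence each value of the Hilbert function of $\Sym V/(J_p(X))$ is upper semicontinuous on $\HH$. By generic flatness this function is constant on a dense open set $\HH'\subseteq \HH$, which we may take to be $G$-invariant. On $\HH'$ it is bounded above by the corresponding function for $T$.

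By Proposition \ref{prop:base}, the scheme $Z_p(T)$ has dimension $2$ and degree $2g-2$. Thus for $[X]\in \HH'$ the scheme $Z_p(X)$ has dimension $2$ and degree at most $2g-2$. It contains $X$, which already has degree $2g-2$. Consequently a general $K3$ surface $X$ is the unique two-dimensional component of $Z_p(X)$, and it can be recovered from $\Syz_p(X)$.

Suppose now that two general $K3$ surfaces have the same image in $\overline{\F}_g^{\,p}$. Their syzygy points are stable, hence they lie in the same orbit, and the two surfaces are projectively equivalent. The map $\F_g\dashrightarrow \overline{\F}_g^{\,p}$ is therefore generically injective. It is dominant by definition, so it is birational.
\hfill $\Box$

\subsection{The polarizations of the syzygy models}
Let $\pi\colon \mathcal X\to B$ be a family of $K3$ surfaces with a primitive line bundle $\mathcal L$ of degree $2g-2$, globally generated on the fibres. For $n\geq 1$ we consider the vector bundles $\U_n:=\pi_*\mathcal L^{\oo n}$. On each fibre, Green's duality \cite{G84} gives $K_{i,q}(X,L)^\vee\cong K_{g-2-i,3-q}(X,L)$, which vanishes if $q\geq 3$ and $i<g-2$. Hence for $p\leq \lfloor g/2\rfloor-2$ there is an exact sequence of vector bundles
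\begin{equation}\label{eq:Z}
0\lra \mathcal Z_p\lra \bw^p\U_1\oo \U_2\lra \bw^{p-1}\U_1\oo \U_3\lra\cdots\lra \U_{p+2}\lra 0,
\end{equation}
which defines $\mathcal Z_p$. Denoting its rank by $r_p$, we set
$$\Lambda_p:=c_1(\mathcal Z_p)-\frac{(p+2)r_p}{g+1}\,c_1(\U_1).$$
This class does not change when $\mathcal L$ is twisted by a line bundle from $B$, so it descends to $\F_g^\circ$. The following calculation is along the lines of those in \cite{FR} and \cite{Fe}.

\begin{prop}\label{prop:class}
One has
$$\Lambda_p=\frac{2}{g+1}{g-3\choose p}\Bigl(\gamma+\frac{(g^2-1)(2g-1-3p)}{2(g-1-p)}\,\lambda\Bigr).$$
\end{prop}

\proof
Grothendieck--Riemann--Roch gives
$$c_1(\U_n)=\frac{n^3}{6}\kappa_{3,0}+\frac{n}{12}\kappa_{1,1}-\Bigl(1+\frac{(g-1)n^2}{2}\Bigr)\lambda.$$
Both sides of the claimed formula are invariant under twisting, so after formally twisting $\mathcal L$ by a rational class we may assume $c_1(\U_1)=0$. Then $\kappa_{3,0}=\frac{2}{g+1}\gamma+3(g-1)\lambda$ and
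$$c_1(\U_n)={n+1\choose 3}\kappa_{3,0}-(g-1){n\choose 2}\lambda+(n-1)\lambda.$$
Equivalently,
$$\sum_{n\geq 2}c_1(\U_n)t^{n-2}=\frac{\kappa_{3,0}}{(1-t)^4}-\frac{(g-1)\lambda}{(1-t)^3}+\frac{\lambda}{(1-t)^2}.$$
By (\ref{eq:Z}), the class $(-1)^p\Lambda_p$ is the coefficient of $t^p$ in the product of this series with $(1-t)^{g+1}$. Hence
$$\Lambda_p={g-3\choose p}\kappa_{3,0}-(g-1){g-2\choose p}\lambda+{g-1\choose p}\lambda
={g-3\choose p}\Bigl(\kappa_{3,0}-\frac{(g-1)(g-2)}{g-1-p}\lambda\Bigr).$$
We conclude by substituting the value of $\kappa_{3,0}$.
\endproof

\vskip 3pt

\noindent\emph{Proof of Theorem \ref{thm:classes}.}
Multiplication of sections induces a bundle map $\Gamma_p(\U_1)\to \mathcal Z_p$. At a general point $[X,L]$ its kernel is $\Syz_p(X)$, and its cokernel is $K_{p,2}(X,L)$, which vanishes by (\ref{eq:table}) and Theorem \ref{thm:hilb}. Thus the map $\bw^{r_p}\Gamma_p(\U_1)\to \det \mathcal Z_p$, which is defined on all of $\F_g^\circ$, gives the Pl\"ucker coordinates of $\Syz_p(X)$ at a general point.

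The functor $\Gamma_p$ is homogeneous of degree $p+2$. Therefore each $\SL(V)$-invariant form of sufficiently divisible degree $e$ in the Pl\"ucker coordinates defines a regular section of a line bundle of class $e\Lambda_p$ on $\F_g^\circ$. For suitable $e$ these invariants embed $\mathbf G_{g,p}\git \SL(V)$ in a projective space, so the corresponding sections define the map $\F_g\dashrightarrow \overline{\F}_g^{\,p}$. The result now follows from Theorem \ref{thm:birational} and Proposition \ref{prop:class}.
\hfill $\Box$

\end{document}
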